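\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\var{\varepsilon}
\def\la{\lambda}

\title{On two-sided estimates for determinants of modified Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I_j$ be the modified Bessel functions of the first kind. For integers $k_1>\dots>k_l$ and $n_1>\dots>n_l$ let $f_{k,n}(x)=\det(I_{k_j-n_i}(x))$. In their work on double confluent Heun equations V.M.Buchstaber and A.A.Glutsyuk proved that $f_{k,n}(x)>0$ for $x>0$. We determine the size of these determinants in the whole range of $l$, $k$, $n$ and $x$. Namely, we give an explicit positive product $\Pi_{k,n}(x)$ such that $\Pi_{k,n}\leq f_{k,n}\leq5^{l(l-1)/2}\,\Pi_{k,n}$, the lower bound being asymptotically exact as $x\to\infty$. More precisely, $f_{k,n}$ is the product of its diagonal entries and of $l(l-1)/2$ canonical factors, and we find the reciprocal of each factor with an additive error of at most $2$, whatever the size of the matrix. Up to a lattice correction, which disappears in the continuous limit, both bounds on the factors are best possible. As applications we estimate the determinant arising from the Heun equations, the non-collision probability of random walk bridges, the number of skew standard Young tableaux and the Harish-Chandra--Itzykson--Zuber integral.
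\end{abstract}

\section{Introduction}

This paper is devoted to the minors of the infinite Toeplitz matrix of modified Bessel functions. Their sign was found in \cite{bg}, where it was needed for a model of the Josephson junction. Our goal is to replace the statement on the sign by matching lower and upper bounds.

\subsection{Main result}

Following \cite{bg}, we call a strictly decreasing tuple $k=(k_1,\dots,k_l)$ of integers a {\it two-sided Young diagram} of order $l$, and we denote the set of these diagrams by $Y(\zz^l)$. For $k,n\in Y(\zz^l)$ set
\begin{equation}
f_{k,n}(x)=\det\bigl(I_{k_j-n_i}(x)\bigr)_{i,j=1}^l,\qquad
I_\nu(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{x\cos\theta+\mathrm i\nu\theta}\,d\theta.\label{det}
\end{equation}

\begin{theorem}[{\cite[theorem 1.3]{bg}}]\label{pos}
One has $f_{k,n}(x)>0$ for all $l\geq1$, $k,n\in Y(\zz^l)$ and $x>0$.
\end{theorem}

For $1\leq i<j\leq l$ set
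$$s_{ij}=(k_i-k_j)(n_i-n_j),\qquad v_{ij}=\frac1{s_{ij}}\sum_{p=i+1}^{j}\bigl(x+|k_p-n_p|\bigr),$$
and let
$$\Pi_{k,n}(x)=\prod_{i=1}^lI_{k_i-n_i}(x)\ \prod_{i<j}\frac1{1+v_{ij}}.$$
Our main result is the following strengthening of Theorem \ref{pos}.

\begin{theorem}\label{th}
For all $l\geq1$, $k,n\in Y(\zz^l)$ and $x>0$ one has
\begin{equation}
\Pi_{k,n}(x)\leq f_{k,n}(x)\leq5^{\,l(l-1)/2}\ \Pi_{k,n}(x).\label{main}
\end{equation}
Moreover, $f_{k,n}(x)/\Pi_{k,n}(x)\to1$ as $x\to\infty$ with $k$, $n$ fixed.
\end{theorem}

We prove a more precise statement, in which the constants do not depend on $l$. Let $F_{ij}$ be the determinant (\ref{det}) of the diagrams $(k_i,\dots,k_j)$ and $(n_i,\dots,n_j)$, with the convention $F_{i+1,i}=1$. For $i<j$ set
\begin{equation}
\rho_{ij}=\frac{F_{ij}\,F_{i+1,j-1}}{F_{i,j-1}\,F_{i+1,j}}.\label{rho}
\end{equation}
The product $\rho_{1j}\cdots\rho_{j-1,j}$ telescopes to $F_{1j}/(F_{1,j-1}F_{jj})$. Therefore,
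\begin{equation}
f_{k,n}(x)=\prod_{i=1}^lI_{k_i-n_i}(x)\ \prod_{i<j}\rho_{ij}.\label{prod}
\end{equation}
Set
$$u_{ij}=\frac{j-i}{2s_{ij}}\Bigl(\sqrt{x^2+(k_i-n_j)^2}+\sqrt{x^2+(k_j-n_i)^2}\Bigr),$$
$$\var_{ij}=\frac{j-i}2\Bigl(\frac1{k_i-k_j}+\frac1{n_i-n_j}\Bigr).$$
Note that $0<\var_{ij}\leq1$, since the entries of a diagram are distinct integers.

\begin{theorem}\label{factor}
For all $k,n\in Y(\zz^l)$, $x>0$ and $i<j$ one has
\begin{equation}
\max(1,\ u_{ij}-\var_{ij})\ \leq\ \frac1{\rho_{ij}}\ \leq\ 1+\min(u_{ij}+\var_{ij},\ v_{ij}).\label{two}
\end{equation}
In particular, $-1\leq\rho_{ij}^{-1}-u_{ij}\leq2$.
\end{theorem}

\begin{corollary}
If all the numbers $u_{ij}$ are at least $2$, then
$$f_{k,n}(x)=e^{\eta}\ \prod_{i=1}^lI_{k_i-n_i}(x)\ \prod_{i<j}\frac1{u_{ij}},\qquad|\eta|\leq\sum_{i<j}\frac2{u_{ij}}.$$
\end{corollary}

Indeed, $(u_{ij}\rho_{ij})^{-1}$ lies between $1-1/u_{ij}\geq e^{-2/u_{ij}}$ and $1+2/u_{ij}\leq e^{2/u_{ij}}$. The corollary gives the asymptotics of $f_{k,n}(x)$ whenever $\sum u_{ij}^{-1}\to0$, and $l$, $k$, $n$, $x$ may all vary simultaneously.

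The next theorem shows that, apart from the lattice correction $\var_{ij}$, neither side of (\ref{two}) can be improved at any value of $u_{ij}$.

\begin{theorem}\label{sharp}
Let $u>0$, and let $w$ be either of the numbers $\max(1,u)$ and $1+u$. There exists a sequence of data $(l,k,n,x)$ along which
$$u_{1l}\to u,\qquad v_{1l}\to u,\qquad\var_{1l}\to0,\qquad1/\rho_{1l}\to w.$$
\end{theorem}

\begin{remark}
Some correction is necessary in the left inequality (\ref{two}). For $k=n=(1,0)$ and small $x$ one has $u_{12}=1+\frac{x^2}2+O(x^4)$, while $1/\rho_{12}=1+\frac{x^2}4+O(x^4)$. We do not know whether $\var_{ij}$ can be dropped from the right inequality, and we do not claim that the number $5$ in (\ref{main}) is optimal.
\end{remark}

\begin{remark}
The nonnegativity of $f_{k,n}(x)$ goes back to I.Schoenberg \cite{schon}. It is also seen from the probabilistic formula of S.Karlin and J.McGregor \cite{km}, see Subsection 3.2. After \cite{bg}, Buchstaber and Glutsyuk \cite{bg2} proved the positivity of the determinants $\det(I_{k_j}(x_i))$ with nonnegative integer indices, and D.Salazar \cite{sal} recently extended this to nonnegative real indices. These results concern signs only. Estimates are well known in the case where $l=2$ and both diagrams consist of consecutive integers, that is, for the Tur\'anian $I_\nu^2-I_{\nu-1}I_{\nu+1}$. See the papers of J.Segura \cite{seg} and \'A.Baricz \cite{bar}, whose bounds are finer than ours in that case. We know of no earlier matching bounds for general diagrams.

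The closest earlier result is due to P.Graczyk and P.Sawyer \cite{gs} and concerns the exponential kernel. For real $a_1>\dots>a_l$ and $b_1>\dots>b_l$ they showed that $\det(e^{a_jb_i})$ is comparable to
$$e^{\sum a_ib_i}\prod_{i<j}\frac{(a_i-a_j)(b_i-b_j)}{1+(a_i-a_j)(b_i-b_j)},$$
with unspecified constants depending on $l$. Their estimate suggested the shape of the product $\Pi_{k,n}$, and a quotient of the same pattern as (\ref{rho}) appears in their induction. Their proof rests on a recursive integral formula for the exponential determinant; ours is different. Their theorem, with explicit constants, is a limit case of Theorem \ref{factor}, see Corollary \ref{exp}.
\end{remark}

Theorems \ref{th} and \ref{factor} are proved in Section 2, with Theorem \ref{pos} as an input. The idea is to study the ratio $G$ of the two minors of order $l-1$ with rows $(n_1,\dots,n_{l-1})$ and $(n_2,\dots,n_l)$ as a function of their common set of columns. The factor $\rho_{1l}$ is a relative increment of $G$. The key Lemma \ref{key} says that certain ratios of minors remain monotone after division by Vandermonde determinants. It implies a convexity property of $G$, which allows us to compare the latter increment with the increments in unit steps. The recurrence relation for the Bessel functions gives the exact value of a weighted mean of the unit increments. It then remains to estimate the total weight, which is the logarithmic derivative of a minor.

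Section 3 contains the applications and the proof of Theorem \ref{sharp}.

\section{Proof of Theorems \ref{th} and \ref{factor}}

We fix $x>0$ and usually omit it from the notation. We will need the standard identities, see \cite[section 3.71]{watson}, valid for $\nu\in\zz$:
\begin{gather}
I_{-\nu}=I_\nu,\label{sym}\\
2I_\nu'=I_{\nu-1}+I_{\nu+1},\label{differ}\\
2\nu I_\nu=x(I_{\nu-1}-I_{\nu+1}).\label{rec}
\end{gather}
We identify a diagram with the set of its entries and write $f(A,B)=f_{A,B}(x)$, $f(\emptyset,\emptyset)=1$. Thus, $A$ numbers the columns and $B$ numbers the rows. By (\ref{sym}),
\begin{equation}
f(A,B)=f(B,A)=f(-A,-B).\label{symf}
\end{equation}
We write $Ap$ for $A\cup\{p\}$, where $p\notin A$, and $\Sigma A$ for the sum of the elements of $A$. For $A=(a_1,\dots,a_r)$ set
$$A^+=(a_1,\dots,a_{r-1}),\qquad A^-=(a_2,\dots,a_r),\qquad A^\circ=(a_2,\dots,a_{r-1}),$$
$$V(A)=\prod_{i<j}(a_i-a_j),\qquad\phi(A,B)=\frac{f(A,B)}{V(A)}.$$

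\begin{definition}
A function on the $r$-element subsets of an ordered set is {\it increasing} if it does not decrease when one element of the subset is replaced by a larger element lying outside the subset. {\it Decreasing} functions are defined similarly.
\end{definition}

We use two classical facts on matrices, see \cite[chapters 1, 2]{pinkus}. The first one is {\it Fekete's criterion:} if all the minors of a finite matrix that are formed by consecutive rows and consecutive columns are positive, then all its minors are positive. The second one is the {\it Desnanot--Jacobi identity.} Let $H(A,B)$ denote the minor of a matrix $H$ with columns $A$ and rows $B$, both written in decreasing order. If $|C|=|D|$, the columns $p>q$ lie outside $C$, and the rows $b>c$ lie outside $D$, then
\begin{multline}
H(Cp,Db)\,H(Cq,Dc)-H(Cq,Db)\,H(Cp,Dc)\\=H(Cpq,Dbc)\,H(C,D).\label{dj}
\end{multline}

\begin{remark}\label{mlr}
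Let all the minors of $H$ be nonnegative, let $b>c$, and let $H(A,Dc)>0$ for every $A$. Then the function $A\mapsto H(A,Db)/H(A,Dc)$ is increasing, by (\ref{dj}).
\end{remark}

\begin{lemma}\label{key}
Let $r\geq1$, $B\in Y(\zz^{r+1})$ and $q\in\zz$. As functions of an $r$-element set $A\subset\zz\setminus\{q\}$,
$$\frac{\phi(Aq,B)}{\phi(A,B^-)}\ \text{ is increasing,}\qquad\frac{\phi(Aq,B)}{\phi(A,B^+)}\ \text{ is decreasing.}$$
\end{lemma}

\begin{proof}
By (\ref{symf}), the change of sign of $A$, $B$, $q$ interchanges the two statements. Let us prove the first one. We use a discrete form of the classical Darboux transformation; its differential form is the tool of \cite{sal}. For $\nu\in\zz$ set
$$g_\nu(p)=\frac{I_{p-\nu}}{I_{q-\nu}},\qquad h_\nu(p)=\frac{g_{\nu+1}(p)-g_\nu(p)}{p-q}\quad(p\neq q).$$
Relation (\ref{rec}) gives
$$(p-\nu)g_\nu=c_\nu g_{\nu+1}-d_\nu g_{\nu-1},\qquad c_\nu=\frac{xI_{q-\nu-1}}{2I_{q-\nu}}>0,\quad d_\nu=\frac{xI_{q-\nu+1}}{2I_{q-\nu}}>0.$$
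At $p=q$ this reads $q-\nu=c_\nu-d_\nu$. Subtracting the latter equality multiplied by $g_\nu$ and dividing by $p-q$, we get
\begin{equation}
g_\nu=c_\nu h_\nu+d_\nu h_{\nu-1}.\label{gh}
\end{equation}

Write $B=(b_0,\dots,b_r)$, $A=(a_1,\dots,a_r)$, and set
\begin{equation}
S_i(p)=\frac{g_{b_{i-1}}(p)-g_{b_i}(p)}{p-q}=\sum_{\nu=b_i}^{b_{i-1}-1}h_\nu(p),\qquad i=1,\dots,r.\label{sh}
\end{equation}
We claim that
\begin{equation}
\det\bigl(S_i(a_j)\bigr)_{i,j=1}^r=\frac{f(Aq,B)}{\prod_{j=1}^r|a_j-q|\ \prod_{i=0}^rI_{q-b_i}}.\label{dets}
\end{equation}
Indeed, consider the matrix $(g_{b_i}(p))$ with columns $p=a_1,\dots,a_r,q$, in this order. Its determinant equals $f(Aq,B)/\prod_iI_{q-b_i}$ times the sign of $\prod_j(a_j-q)$. Its last column consists of ones. Subtracting from each row the next one, we see that the same determinant equals $\prod_j(a_j-q)\det(S_i(a_j))$. This proves (\ref{dets}).

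Formula (\ref{dets}) holds for all $r$ and $B$. If $B$ consists of consecutive integers, then $S_i=h_{b_i}$. Thus, by Theorem \ref{pos}, all the minors with consecutive rows of the matrix $(h_\nu(p))$, $\nu\in\zz$, $p\in\zz\setminus\{q\}$, are positive. By Fekete's criterion, all its minors are positive.

Now let us return to the given $B$. Consider the matrix $E$ with columns $p\in\zz\setminus\{q\}$ and with the following $2r$ rows, listed from the highest to the lowest:
$$S_1,\ g_{b_1},\ S_2,\ g_{b_2},\ \dots,\ S_r,\ g_{b_r}.$$
By (\ref{gh}) and (\ref{sh}), one has $E=T\cdot(h_\nu(p))$, where $T$ is a nonnegative matrix whose rows are supported exactly on the integer intervals
$$[b_1,b_0-1],\quad[b_1-1,b_1],\quad[b_2,b_1-1],\quad[b_2-1,b_2],\quad\dots$$
The minimum of each interval equals the maximum of the next one. Hence, in the expansion of a minor of $T$ every permutation having an inversion contributes zero. Each minor of $T$ therefore equals the product of its diagonal entries and is nonnegative. By the Cauchy--Binet formula, all the minors of $E$ are nonnegative.

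For $0\leq t\leq r$ let $E_t(A)$ be the minor of $E$ with columns $A$ and rows
$$S_1,\dots,S_t,\ g_{b_{t+1}},\dots,g_{b_r}.$$
The minor of $T$ with the same rows and with the columns $b_1,\dots,b_r$ is positive, so $E_t(A)>0$. The minor $E_t$ is obtained from $E_{t-1}$ by replacing the row $g_{b_t}$ by the higher row $S_t$. By Remark \ref{mlr}, each ratio $E_t/E_{t-1}$ is increasing. So is their product $E_r/E_0$, and by (\ref{dets}),
$$\frac{E_r(A)}{E_0(A)}=\frac{f(Aq,B)}{I_{q-b_0}\,f(A,B^-)\prod_j|a_j-q|}=\frac1{I_{q-b_0}}\cdot\frac{\phi(Aq,B)}{\phi(A,B^-)}.$$
This proves the lemma.
\end{proof}

For $a\in A$ and $p\notin A$ let $A_{a\to p}$ denote the set $A$ with $a$ replaced by $p$. For nonempty sets $A$, $B$ of the same size put
$$\Lambda(A,B)=\frac{xf_{A,B}'(x)}{f_{A,B}(x)},$$
$$P(A,B)=\sum_{\substack{a\in A\\ a+1\notin A}}\frac{f(A_{a\to a+1},B)}{f(A,B)},\qquad
Q(A,B)=\sum_{\substack{a\in A\\ a-1\notin A}}\frac{f(A_{a\to a-1},B)}{f(A,B)}.$$

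\begin{proposition}
One has
\begin{gather}
\Lambda(A,B)=\frac x2\bigl(Q(A,B)+P(A,B)\bigr),\label{heat}\\
\Sigma A-\Sigma B=\frac x2\bigl(Q(A,B)-P(A,B)\bigr),\label{ward}\\
Q(A,B)=P(B,A).\label{pq}
\end{gather}
\end{proposition}

\begin{proof}
Differentiate the determinant column by column and apply (\ref{differ}). A shift of one column index by $\pm1$ either produces two equal columns or preserves the order of the columns. This yields (\ref{heat}), which is the differential equation used in \cite{bg}. Next, multiply each entry $I_{a-b}$ by $t^{a-b}$. The determinant is then multiplied by $t^{\Sigma A-\Sigma B}$. Differentiating column by column at $t=1$ and applying (\ref{rec}), we get (\ref{ward}). Finally, (\ref{pq}) follows from (\ref{heat}) and (\ref{ward}), since $\Lambda(A,B)=\Lambda(B,A)$ by (\ref{symf}).
\end{proof}

The factor $\rho_{ij}$ depends only on the diagrams $(k_i,\dots,k_j)$ and $(n_i,\dots,n_j)$. It thus suffices to study $\rho_{1l}$. The next proposition reduces this to the study of $\Lambda$, and the two propositions after it estimate $\Lambda$.

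\begin{proposition}\label{reduce}
Let $l\geq2$, $k,n\in Y(\zz^l)$, $\rho=\rho_{1l}$ and $s=s_{1l}$. Then $0<\rho<1$ and
\begin{equation}
\Lambda(k^+,n^-)\ \leq\ \frac s\rho\ \leq\ s+\Lambda(k^-,n^-).\label{intr}
\end{equation}
\end{proposition}

\begin{proof}
For a set $A$ of $l-1$ integers, $a\in A$ and $p\notin A$ put
$$G(A)=\frac{f(A,n^+)}{f(A,n^-)},\qquad\Theta(A;a,p)=\frac{G(A_{a\to p})-G(A)}{p-a}.$$
Let $C=A\setminus\{a\}$. Identity (\ref{dj}) with $D=n^\circ$, $b=n_1$, $c=n_l$, together with the equality $V(Ap)V(C)=|p-a|\,V(Cp)V(A)$, gives
\begin{equation}
\Theta(A;a,p)=\frac{f(Ap,n)\,f(C,n^\circ)}{|p-a|\,f(Cp,n^-)\,f(A,n^-)}
=\frac{\phi(Ap,n)\,\phi(C,n^\circ)}{\phi(Cp,n^-)\,\phi(A,n^-)}.\label{slope}
\end{equation}
For fixed $A$ this slope has two monotonicity properties.

(i) {\it It is nondecreasing in $p$.} The part of (\ref{slope}) that depends on $p$ is $\phi(Cpa,n)/\phi(Cp,n^-)$. The first statement of Lemma \ref{key} applies with $B=n$ and $q=a$.

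(ii) {\it It is nonincreasing in $a\in A$.} For $l=2$ there is nothing to prove. Let $l\geq3$. The part of (\ref{slope}) that depends on $a$ is $\phi(C,n^\circ)/\phi(Cp,n^-)$. This is an increasing function of $C$, by the second statement of Lemma \ref{key} with $B=n^-$ and $q=p$. When $a$ is replaced by a larger element of $A$, one element of $C$ is replaced by a smaller one.

Let us compute a weighted sum of the unit slopes. By (\ref{ward}),
$$(\Sigma A-\Sigma n^\pm)\,f(A,n^\pm)=\frac x2\sum_{(a,p)}(a-p)\,f(A_{a\to p},n^\pm),$$
where the sum is taken over the pairs $a\in A$, $p\notin A$ with $|p-a|=1$. Multiply the equality for $n^-$ by $G(A)$, subtract the equality for $n^+$, and divide by $f(A,n^-)$. Since $\Sigma n^+-\Sigma n^-=n_1-n_l$, we get
\begin{equation}
(n_1-n_l)\,G(A)=\sum_{(a,p)}w_{a,p}\,\Theta(A;a,p),\qquad w_{a,p}=\frac{x\,f(A_{a\to p},n^-)}{2f(A,n^-)}>0.\label{mean}
\end{equation}
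By (\ref{heat}), the sum of the weights $w_{a,p}$ equals $\Lambda(A,n^-)$.

Now set
$$\Theta_*=\frac{G(k^+)-G(k^-)}{k_1-k_l}=\Theta(k^-;k_l,k_1)=\Theta(k^+;k_1,k_l).$$
Formulas (\ref{slope}) and (\ref{rho}) show that $G(k^+)-G(k^-)=\rho\,G(k^+)$. Hence,
\begin{equation}
\Theta_*=\frac{\rho\,G(k^+)}{k_1-k_l},\qquad G(k^-)=(1-\rho)\,G(k^+),\label{star}
\end{equation}
and $0<\rho<1$, by Theorem \ref{pos}.

If $A=k^-$, then every pair in (\ref{mean}) satisfies $a\geq k_l$ and $p\leq k_2+1\leq k_1$. By (i) and (ii), all the slopes in (\ref{mean}) are at most $\Theta_*$. If $A=k^+$, then $a\leq k_1$ and $p\geq k_{l-1}-1\geq k_l$, and all the slopes are at least $\Theta_*$. Therefore,
$$(n_1-n_l)\,G(k^-)\leq\Lambda(k^-,n^-)\,\Theta_*,\qquad(n_1-n_l)\,G(k^+)\geq\Lambda(k^+,n^-)\,\Theta_*.$$
Substituting (\ref{star}), we get $s(1-\rho)\leq\rho\,\Lambda(k^-,n^-)$ and $s\geq\rho\,\Lambda(k^+,n^-)$. This is (\ref{intr}).
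\end{proof}

\begin{proposition}\label{lip}
For all $A=(a_1,\dots,a_m)$ and $B=(b_1,\dots,b_m)$ in $Y(\zz^m)$ one has
$$\Lambda(A,B)\leq mx+\sum_{i=1}^m|a_i-b_i|.$$
\end{proposition}

\begin{proof}
The integral in (\ref{det}) and the integral form of the Cauchy--Binet formula give
$$f_{B,B}(x)=\frac1{m!\,(2\pi)^m}\int_{[-\pi,\pi]^m}\bigl|\det(e^{\mathrm ib_j\theta_p})\bigr|^2\,e^{x(\cos\theta_1+\dots+\cos\theta_m)}\,d\theta.$$
Hence, $\Lambda(B,B)\leq mx$.

By (\ref{pq}) and (\ref{symf}), $Q(A,B)$ is a sum of ratios $f(A,B_{b\to b+1})/f(A,B)$, and $P(A,B)$ is a sum of ratios $f(A,B_{b\to b-1})/f(A,B)$. By Remark \ref{mlr}, $Q$ is increasing and $P$ is decreasing in $A$. On the other hand, by (\ref{heat}) and (\ref{ward}),
$$\Lambda=(\Sigma A-\Sigma B)+xP=-(\Sigma A-\Sigma B)+xQ.$$
When one element of $A$ is raised by $1$, the first expression shows that $\Lambda$ grows by at most $1$, and the second one shows that it drops by at most $1$.

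It remains to note that one can pass from $B$ to $A$ in $\sum|a_i-b_i|$ unit steps inside $Y(\zz^m)$. First raise the entries to $\max(a_i,b_i)$ in the order $i=1,\dots,m$, and then lower them to $a_i$ in the order $i=m,\dots,1$.
\end{proof}

Set
$$\psi(t)=\sqrt{x^2+t^2}-t.$$
This function is positive, decreasing and convex on $\rr$. The number $\psi(t)$ is the unique positive root of the equation $y(y+2t)=x^2$.

\begin{proposition}\label{lam}
For all $A=(a_1,\dots,a_m)$ and $B=(b_1,\dots,b_m)$ in $Y(\zz^m)$ one has
\begin{gather*}
\Lambda(A,B)\geq\frac m2\bigl(\psi(a_1-b_m+1)+\psi(b_1-a_m+1)\bigr),\\
\Lambda(A,B)\leq\frac m2\bigl(\psi(a_m-b_1)+\psi(b_m-a_1)\bigr).
\end{gather*}
\end{proposition}

\begin{proof}
Put $r_\nu=xI_{\nu+1}/I_\nu$. We first recall the bounds
\begin{equation}
\psi(\nu+1)\leq r_\nu\leq\psi(\nu),\label{amos}
\end{equation}
cf.\ \cite{amos}, and check them for all $\nu\in\zz$. One has $r_\nu<r_{\nu-1}$, by Theorem \ref{pos} with $l=2$, and $r_{\nu-1}(r_\nu+2\nu)=x^2$, by (\ref{rec}). In particular, $r_\nu+2\nu>0$, and
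$$r_\nu(r_\nu+2\nu)\leq x^2\leq r_{\nu-1}(r_{\nu-1}+2\nu).$$
Thus, $r_\nu\leq\psi(\nu)\leq r_{\nu-1}$, which gives (\ref{amos}).

Let $a\in A$, $a+1\notin A$, and set $R(A,B)=x\,\phi(A_{a\to a+1},B)/\phi(A,B)$. For every $q\in A$ different from $a$, Lemma \ref{key} gives
$$R(A\setminus\{q\},B^-)\leq R(A,B)\leq R(A\setminus\{q\},B^+).$$
Removing all these $q$ one by one, we get $r_{a-b_m}\leq R(A,B)\leq r_{a-b_1}$. By (\ref{amos}) and the monotonicity of $\psi$,
\begin{equation}
\psi(a_1-b_m+1)\leq\frac{x\,f(A_{a\to a+1},B)}{f(A,B)}\cdot\frac{V(A)}{V(A_{a\to a+1})}\leq\psi(a_m-b_1).\label{step}
\end{equation}
The polynomial $\sum_jV(a_1,\dots,a_j+1,\dots,a_m)$ is antisymmetric, and its homogeneous part of highest degree is $mV$. Hence, it equals $mV$. Its terms with $a_j+1\in A$ vanish. Therefore, multiplying (\ref{step}) by $V(A_{a\to a+1})/V(A)$ and summing over $a$, we obtain
$$m\,\psi(a_1-b_m+1)\leq xP(A,B)\leq m\,\psi(a_m-b_1).$$
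The proposition follows, since $2\Lambda(A,B)=xP(A,B)+xP(B,A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
As noted above, we may assume that $(i,j)=(1,l)$, and we omit these indices. Set
$$m=l-1,\qquad\alpha=k_1-n_l,\qquad\beta=k_l-n_1.$$
Then $\alpha-\beta=(k_1-k_l)+(n_1-n_l)$, so $s\var=\frac m2(\alpha-\beta)$ and
\begin{equation}
s(u-\var)=\frac m2\bigl(\psi(\alpha)+\psi(-\beta)\bigr),\qquad s(u+\var)=\frac m2\bigl(\psi(-\alpha)+\psi(\beta)\bigr).\label{ue}
\end{equation}

Proposition \ref{lip} gives $\Lambda(k^-,n^-)\leq sv$. Since $k_l-n_2\geq\beta$ and $n_l-k_2\geq-\alpha$, Proposition \ref{lam} and (\ref{ue}) give $\Lambda(k^-,n^-)\leq s(u+\var)$. Together with (\ref{intr}), this proves the right inequality (\ref{two}).

Let us prove the left one. We already know that $1/\rho>1$. The interchange of $k$ and $n$ preserves $\rho$, $u$ and $\var$ and changes the sign of $\alpha+\beta$. We may thus assume that $\alpha+\beta\geq0$. One has $n_2-k_{l-1}+1\leq-\beta-1$. Hence, by Proposition \ref{lam},
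$$\Lambda(k^+,n^-)\geq\frac m2\bigl(\psi(\alpha+1)+\psi(-\beta-1)\bigr)\geq\frac m2\bigl(\psi(\alpha)+\psi(-\beta)\bigr).$$
The last inequality holds because $\psi$ is convex and $\alpha\geq-\beta$. By (\ref{ue}) and (\ref{intr}), we get $1/\rho\geq u-\var$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th}]
The lower bound follows from (\ref{prod}) and the inequality $1/\rho_{ij}\leq1+v_{ij}$. For the upper bound it suffices to show that $1+v\leq5/\rho$, in the notation of the previous proof. All the differences $k_p-n_p$ lie in $[\beta,\alpha]$. Setting $d=\frac12(\alpha+\beta)$, we thus have
$$x+|k_p-n_p|\leq x+|d|+\frac{\alpha-\beta}2.$$
By convexity,
$$x+|d|\leq\sqrt2\,\sqrt{x^2+d^2}\leq\frac{\sqrt2}2\Bigl(\sqrt{x^2+\alpha^2}+\sqrt{x^2+\beta^2}\Bigr).$$
Therefore, $v\leq\sqrt2\,u+\var$. By (\ref{two}), one has $\var\leq1\leq1/\rho$ and $u\leq1/\rho+\var\leq2/\rho$. Hence,
$$1+v\leq\frac{2+2\sqrt2}\rho<\frac5\rho.$$
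Finally, as $x\to\infty$, both $u_{ij}$ and $v_{ij}$ are equivalent to $(j-i)x/s_{ij}$. By (\ref{two}), $(1+v_{ij})\rho_{ij}\to1$, and so $f_{k,n}/\Pi_{k,n}\to1$.
\end{proof}

\section{Applications to Heun equations, random walks and unitary integrals. Sharpness}

We now specialize our bounds to the determinant that motivated \cite{bg}, and then pass to the limits $x\to0$ and $x\to\infty$. The second limit yields Theorem \ref{sharp}.

\subsection{The determinant of the double confluent Heun equation}

The overdamped Josephson junction leads to the equation
\begin{equation}
z^2E''+\bigl((l+1)z+\mu(1-z^2)\bigr)E'+\bigl(\la-\mu(l+1)z\bigr)E=0,\qquad\mu>0.\label{heun}
\end{equation}
Let $\Delta_l=f_{k,n}$ with $k=(l,\dots,1)$ and $n=(l-1,\dots,0)$. V.M.Buchstaber and S.I.Tertychnyi \cite{bt} found that $\Delta_l(2\mu)$ is an obstruction to the coexistence of a nontrivial entire solution of (\ref{heun}) and a nontrivial polynomial solution of the same equation with $-l$ in place of $l$; see also \cite[subsection 3.1]{bg}. Theorem \ref{pos} says that this obstruction never vanishes. We can now give its size.

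\begin{corollary}\label{cheun}
For all $l\geq1$ and $x>0$ one has
$$\prod_{m=1}^{l-1}\Bigl(\frac m{m+1+x}\Bigr)^{l-m}\leq\frac{\Delta_l(x)}{I_1(x)^l}\leq\prod_{m=1}^{l-1}\Bigl(\frac m{\max(m,\,x-m)}\Bigr)^{l-m}.$$
Both bounds are asymptotically exact as $x\to\infty$.
\end{corollary}

\begin{proof}
There are $l-m$ pairs with $j-i=m$. For each of them $s_{ij}=m^2$, $v_{ij}=(x+1)/m$, $u_{ij}\geq x/m$ and $\var_{ij}=1$. It remains to apply (\ref{prod}) and (\ref{two}).
\end{proof}

\subsection{Non-colliding random walks and skew Young tableaux}

Consider $l$ independent random walks on $\zz$ in continuous time, each of which jumps to each neighboring site at rate $\frac12$. The transition probability of one walk from $b$ to $a$ in time $x$ is $e^{-x}I_{a-b}(x)$. By the Karlin--McGregor formula \cite{km}, $e^{-lx}f_{k,n}(x)$ is the probability that the walks go from $n$ to $k$ in time $x$ with no two of them ever meeting. Theorem \ref{th} thus takes the following form.

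\begin{corollary}
Let the $i$-th walk start at $n_i$ and be conditioned to end at $k_i$ at time $x$, $i=1,\dots,l$. Then the probability that no two walks meet lies between $\prod_{i<j}(1+v_{ij})^{-1}$ and $\prod_{i<j}5(1+v_{ij})^{-1}$.
\end{corollary}

Now let $\mu\subset\la$ be partitions with at most $l$ parts. Set
$$k_i=\la_i-i,\qquad n_i=\mu_i-i,\qquad N=\sum_i(\la_i-\mu_i).$$
By Aitken's formula \cite[corollary 7.16.3]{stanley}, the number $e(\la/\mu)$ of standard Young tableaux of the skew shape $\la/\mu$ equals $N!\det(1/(k_j-n_i)!)$, where $1/\nu!=0$ for $\nu<0$.

\begin{corollary}\label{syt}
Let $v_{ij}^0=s_{ij}^{-1}\sum_{p=i+1}^j(\la_p-\mu_p)$. Then
$$\prod_{i<j}\frac1{1+v_{ij}^0}\ \leq\ e(\la/\mu)\,\frac{\prod_i(\la_i-\mu_i)!}{N!}\ \leq\ \prod_{i<j}\frac5{1+v_{ij}^0}.$$
\end{corollary}

\begin{proof}
As $x\to0$, one has $(x/2)^{-\nu}I_\nu(x)\to1/\nu!$ for every $\nu\in\zz$. Hence, $(x/2)^{-N}f_{k,n}(x)\to e(\la/\mu)/N!$. It remains to pass to the limit in (\ref{main}).
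\end{proof}

\begin{remark}
For a rectangle with $l$ rows of length $d$ the lower bound equals $\prod_{i<j}\frac{j-i}{j-i+d}$. It is then an equality, by the hook length formula. The case $d=1$ shows that the lower bound in Corollary \ref{cheun} is asymptotically exact as $x\to0$ as well. For bounds on $e(\la/\mu)$ of a different kind, in terms of hook lengths, see \cite{mpp}.
\end{remark}

\subsection{The exponential kernel. Proof of Theorem \ref{sharp}}

For $a,b\in\rr^l$ consider the integral with respect to the Haar probability measure
$$J(a,b)=\int_{U(l)}\exp\Bigl(\sum_{i,j}a_ib_j|U_{ij}|^2\Bigr)\,dU.$$
It is a positive continuous function. For strictly decreasing $a$ and $b$ the Harish-Chandra--Itzykson--Zuber formula \cite{hc, iz} states that
\begin{equation}
\det(e^{a_jb_i})=J(a,b)\prod_{i<j}\sigma_{ij},\qquad\sigma_{ij}=\frac{(a_i-a_j)(b_i-b_j)}{j-i}.\label{hciz}
\end{equation}

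\begin{corollary}\label{exp}
For all real $a_1\geq\dots\geq a_l$ and $b_1\geq\dots\geq b_l$ one has
$$\prod_{i<j}\frac1{1+\sigma_{ij}}\ \leq\ e^{-\sum a_ib_i}\,J(a,b)\ \leq\ \prod_{i<j}\frac1{\max(1,\sigma_{ij})}.$$
\end{corollary}

The two bounds differ by a factor of at most $2$ for each pair $i<j$. This is the explicit form of the theorem of \cite{gs} announced in the introduction. Other estimates of the determinant (\ref{hciz}) were recently given by M.Floater \cite{floater}.

\begin{proof}
By continuity, we may assume that $a$ and $b$ are strictly decreasing. Set $k_i=\lfloor a_i\sqrt x\rfloor$, $n_i=\lfloor b_i\sqrt x\rfloor$, and let $x\to\infty$. The substitution $\theta=y/\sqrt x$ in (\ref{det}) and dominated convergence give
$$\sqrt{2\pi x}\;e^{-x}I_{k_j-n_i}(x)\to e^{-(a_j-b_i)^2/2}.$$
The quotients (\ref{rho}) do not change when rows and columns of the matrix are multiplied by positive numbers. Hence,
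\begin{equation}
\rho_{ij}\to\hat\rho_{ij},\qquad u_{ij}\to1/\sigma_{ij},\qquad v_{ij}\to1/\sigma_{ij},\qquad\var_{ij}\to0,\label{lim}
\end{equation}
where $\hat\rho_{ij}$ are the same quotients for the matrix $(e^{a_jb_i})$, whose minors are positive by (\ref{hciz}). Theorem \ref{factor} yields
$$\frac{\sigma_{ij}}{1+\sigma_{ij}}\leq\hat\rho_{ij}\leq\min(1,\sigma_{ij}).$$
As in (\ref{prod}), one has $\det(e^{a_jb_i})=e^{\sum a_ib_i}\prod_{i<j}\hat\rho_{ij}$. Together with (\ref{hciz}), this proves the corollary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Omega\subset\rr^4$ be the closure of the set of all the quadruples $(u_{1l},v_{1l},\var_{1l},\rho_{1l})$, over all $l$, $k$, $n$, $x$. We have to show that $(u,u,0,1/w)\in\Omega$. By (\ref{lim}) and (\ref{hciz}), $\Omega$ contains the point $(1/\sigma_{1l},1/\sigma_{1l},0,\hat\rho)$ with
$$\hat\rho=\sigma_{1l}\,\frac{J(a,b)\,J(a^\circ,b^\circ)}{J(a^+,b^+)\,J(a^-,b^-)}$$
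for all strictly decreasing $a$ and $b$. By continuity, this also holds for weakly decreasing $a$ and $b$ with $\sigma_{1l}>0$.

Let $\sigma=1/u$, $m=l-1\geq2$, $s=m\sigma$ and $a=(s,0,\dots,0)$. Then $J(a^\circ,b^\circ)=J(a^-,b^-)=1$. We will make two choices of $b$, both with $\sigma_{1l}=\sigma$. Recall that for a Haar distributed matrix $U\in U(m+1)$ each $|U_{ij}|^2$ has the density $m(1-t)^{m-1}$ on $[0,1]$.

First, let $b=(0,\dots,0,-1)$. Then $J(a^+,b^+)=1$, and as $m\to\infty$,
$$\hat\rho=\sigma m\int_0^1e^{-st}(1-t)^{m-1}dt=\sigma\int_0^me^{-\sigma y}\Bigl(1-\frac ym\Bigr)^{m-1}dy\ \to\ \frac\sigma{1+\sigma}=\frac1{1+u}.$$

Second, let $b=(1,0,\dots,0)$. Put $T_r=\sum_{p\geq r}s^p/p!$. Taylor's formula with integral remainder gives
$$J(a,b)=m!\,s^{-m}\,T_m,\qquad J(a^+,b^+)=(m-1)!\,s^{1-m}\,T_{m-1}.$$
Thus, $\hat\rho=T_m/T_{m-1}$, and
$$\frac1{1-\hat\rho}=\frac{(m-1)!}{s^{m-1}}\,T_{m-1}=\sum_{p\geq0}\sigma^p\prod_{t=0}^{p-1}\frac m{m+t}.$$
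As $m\to\infty$, the last sum tends to $\sum_{p\geq0}\sigma^p\in(1,+\infty]$, by monotone convergence. Therefore, $\hat\rho\to\min(1,\sigma)=1/\max(1,u)$.

Since $\Omega$ is closed, it contains $(u,u,0,1/w)$ for both values of $w$.
\end{proof}

\end{document}
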